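# The diffraction limit of artificial magnetism for neutral atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom that follows a dressed state of its coupling with light feels an artificial magnetic field. We ask how large the spatial average of this field can be when the coupling involves $N$ internal states and transfers momenta up to $\hbar K$. We prove that, for the dressed states lying below a gap, it never exceeds $(N-1)(2N-1)\hbar K^2/8$, whatever the number, directions and intensities of the beams. For a two-level atom we show that the resulting value $3\hbar K^2/8$ is the exact supremum. For larger $N$ the bound is optimal up to a factor smaller than $8/3$. We also describe a scheme in which the lowest dressed state feels a field proportional to $N^2$, with a gap of the largest possible order. The same results bound the Chern number of any $N$-band insulator with finite-range hopping.

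## Introduction

In 1873 Abbe recognized that the resolution of a microscope is fixed by the range of wave vectors that light can carry (Abbe, 1873). The same constraint applies to the artificial magnetic fields with which lasers make neutral atoms behave like charged particles. Such a field can be arbitrarily large at a given point. Quantum Hall physics depends instead on its average $\bar B$ over the plane, which sets the atomic density, and hence the interaction energy, at a given filling factor. Here we determine how diffraction limits this average.

The review of Dalibard *et al.* (2011) gives the relevant orders of magnitude. A beam of wave number $k$ and waist $w_0$ produces a field $\sim\hbar k/w_0$ in a strip, and the optical flux lattices of Cooper (2011) produce $\bar B\sim\hbar k^2$ over the whole plane. If $\hbar K$ is the largest momentum transfer, Cooper's triangular lattice has $\bar B=\sqrt3\,\hbar K^2/2\pi\approx0.276\,\hbar K^2$. Its extensions to $N$ internal states give a field that grows linearly with $N$ (Cooper and Dalibard, 2011; Cooper and Moessner, 2012). Recent proposals improve the flatness and geometry of the bands, still with $\bar B\sim\hbar k^2$ (Nascimbene and Dalibard, 2025; Sommer and Cooper, 2025).

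Cooper and Moessner (2012) also observed that a flux lattice is a tight-binding model in reciprocal space, whose Chern number $C$ counts the flux quanta per cell. The work closest to ours uses this language. Arriagada Cortés and Juričić (2026) found the largest $C$ in a symmetric family of two-band models, for each hopping range $\rho$ up to five lattice spacings. Their best ratio, $C/\rho^2=51/25$, translates into $\bar B\approx0.325\,\hbar K^2$. They leave open the cases of arbitrary range and of more than two bands. The general multiband bounds known to us diverge when the gap becomes small (Onishi and Fu, 2024; Prudêncio *et al.*, 2026), so they provide no absolute limit.

We consider an atom moving in the $xy$ plane. Its coupling to light is an $N\times N$ Hermitian matrix $U(\mathbf r)$, which is a finite sum of plane waves with wave numbers at most $K$. We assume a *gap*: some constant energy, taken as zero, stays at a finite distance from all the dressed energies. If $\hat\Pi$ projects on the dressed states below the gap, their total field is $B=i\hbar\,\mathrm{Tr}\,(\hat\Pi[\partial_x\hat\Pi,\partial_y\hat\Pi])$. For a single state $|\chi\rangle$ this is the curl of $\mathbf A=i\hbar\langle\chi|\nabla\chi\rangle$. Our main result is

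$$
|\bar B|\le\frac{(N-1)(2N-1)}{8}\,\hbar K^2. \tag{1}
$$

In Sec. I we treat the two-level atom and show that its constant, $3/8$, is exact. Section II contains the proof of Eq. (1) for all $N$. In Sec. III we present configurations whose field grows as $N^2$. The Outlook lists the questions that we do not settle.

## I. Toy model: Vortex counting for a two-level atom

We begin with the case where the flux can be read from the optical vortices. Up to an irrelevant scalar, $U=\frac\hbar2\,\mathbf d\cdot\hat{\boldsymbol\sigma}$, where $\kappa=d_1+id_2$ is the Rabi frequency and $\Delta=d_3$ is the detuning. Since they may come from different beams, we allow wave numbers up to $K$ in $\kappa$ and up to $sK$ in $\Delta$, with $0<s\le2$. We will show that

$$
\sup|\bar B|=\frac{s(4-s)}{8}\,\hbar K^2. \tag{2}
$$

For Raman couplings ($K=2k$, $s=1$) this amounts to $3\pi$ flux quanta per squared wavelength. For a one-photon transition ($K=k$, $s=2$) it amounts to $\pi$. We first collect tools valid for any $N$, then derive the upper bound, and finally construct lattices that approach it.

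### A. Flux per cell and algebraic tools

It is enough to consider periodic couplings. Indeed we can write $U(\mathbf r)=\tilde U(\mathbf g_1\cdot\mathbf r,\dots,\mathbf g_D\cdot\mathbf r)$ with rationally independent vectors $\mathbf g_i$. The plane is dense in the torus of the $D$ phases, so $\tilde U$ has a gap on the whole torus. Its Berry curvature is a constant form plus an exact one, and only the constant part contributes to $\bar B$. Hence $\bar B$ is continuous in the $\mathbf g_i$, which we can replace by nearby rational vectors.

Let $X,Y\in[0,2\pi)$ be reduced coordinates in a unit cell of area $\mathcal A$, and set $z=e^{iX}$, $w=e^{iY}$. The entries of $U$ are sums of monomials $z^aw^b$. The exponents $(a,b)$ with wave number at most $K$ lie in an ellipse of area $S_K=K^2\mathcal A/4\pi$, and

$$
\bar B=\frac{2\pi\hbar C}{\mathcal A}=\frac{\hbar K^2}{2}\,\frac{C}{S_K}. \tag{3}
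$$

The integer $C$ is unchanged by small variations of the Fourier coefficients. Moreover a nonzero polynomial cannot vanish on an open set of real parameters. We may therefore assume any algebraic property that holds for generic complex coefficients.

We use three classical facts. In the first two, a zero means a complex zero with nonzero coordinates.

*Number of zeros* (Bernshtein, 1975). Let $P$ be a convex lattice polygon of area $S$. Two Laurent polynomials with exponents in $P$ and in $cP$ have at most $2cS$ isolated common zeros. For $c=1$ and generic coefficients there are exactly $2S$, all simple.

*Euler–Jacobi relation* (Khovanskii, 1978). Let $f_1,\dots,f_D$ be Laurent polynomials in $\xi_1,\dots,\xi_D$ with the same $D$-dimensional Newton polytope $Q$, and with simple common zeros. Suppose that their truncations to any proper face of $Q$ have no common zero. Then

$$
\sum_{\text{zeros}}\frac{h}{\det(\xi_j\,\partial f_i/\partial\xi_j)}=0 \tag{4}
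$$

for every Laurent polynomial $h$ with exponents in the interior of $DQ$.

*Signature inequality.* Let $Z$ be a finite set with an involution $\zeta\mapsto\zeta^*$, whose fixed points we call real. Let $\omega$ be a nonvanishing weight with $\omega(\zeta^*)=\overline{\omega(\zeta)}$, and consider the Hermitian form

$$
\sum_{\zeta\in Z}\omega(\zeta)f(\zeta)f^*(\zeta),\qquad f^*(\zeta)=\overline{f(\zeta^*)}, \tag{5}
$$

on the functions $f$ defined on $Z$. A real point contributes one eigenvalue with the sign of $\omega$, and a conjugate pair contributes one of each sign. If the form vanishes on a subspace of dimension $v$, it has at least $v$ eigenvalues of each sign. Thus

$$
\Big|\sum_{\zeta\ \text{real}}\operatorname{sgn}\omega(\zeta)\Big|\le|Z|-2v. \tag{6}
$$

The combination of Eqs. (4) and (6) goes back to Petrovskii and Oleinik (1949). It was developed for vector fields by Arnold (1978) and Khovanskii (1979), and applied to two-band Chern numbers by Arriagada Cortés and Juričić (2026). The next subsection is the large-cell form of that argument. The new step for two levels is the construction of Sec. I.C.

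### B. Upper bound on the flux

Each simple vortex of $\kappa$ carries half a flux quantum, with a sign fixed by its circulation and by the detuning at its core (Cooper, 2011):

$$
2|C|=\Big|\sum_{d_1=d_2=0}\operatorname{sgn}(d_3J)\Big|,\qquad J=\frac{\partial(d_1,d_2)}{\partial(X,Y)}. \tag{7}
$$

We take a large multiple of the unit cell and choose a lattice polygon $P=-P$ containing the ellipse, with area $S=S_K[1+o(1)]$. We make $d_1$ and $d_2$ generic with Newton polygon $P$. The set $Z$ of their complex zeros has $2S$ points, with the involution $(z,w)^*=(1/\bar z,1/\bar w)$. After adding a small constant to $d_3$, the weight $\omega=d_3/J$ does not vanish on $Z$.

Let $f$ have exponents in the interior of $(1-s/2)P$. Then $d_3ff^*$ has exponents in the interior of $2P$, and the form (5) vanishes by Eq. (4).

No such $f\ne0$ vanishes on all of $Z$. Indeed the generic polynomial $d_1$ is irreducible, and its Newton polygon is too large for it to divide $f$. They therefore have at most $(2-s)S<2S$ common zeros.

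We can thus take $v=(1-s/2)^2S+o(S)$ in Eq. (6), which gives $|C|/S\le s(4-s)/4+o(1)$. With Eq. (3) this is the upper bound in Eq. (2).

### C. Lattices that approach the bound

We now gather almost all the available vortices into small clusters, inside which $\mathbf d$ can be chosen freely. By continuity it suffices to treat rational $s$. We take a square cell, so that the exponents of $\kappa$ lie in a disk of radius $\rho$ and $S_K=\pi\rho^2$.

Fix a large integer $n$ such that $sn$ is an integer. The lines $a\in n\mathbb Z$, $b\in n\mathbb Z$ and $a+b\in n\mathbb Z$ cut the plane into triangles $\tau$. We keep the $T$ triangles contained in the disk, so that $Tn^2/2S_K\to1$ as $\rho\to\infty$. The interior lattice points of $\tau$ form a triangular array $\Lambda_\tau$ of $(\nu+1)(\nu+2)/2$ points, with $\nu=n-3$. No nonzero polynomial of degree at most $\nu$ vanishes on such an array.

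*Prescribing the field near $T$ points.* We claim that, for almost every choice of points $\mathbf R_\tau$ in the cell, a real function with exponents in the disk can have arbitrary Taylor expansions to order $\nu$ at all these points. The proof is in the spirit of the cutting method of Dumnicki (2007).

Consider the square matrix with entries $a^\alpha b^\beta e^{i\mathbf q\cdot\mathbf R_\tau}$. Its rows are labelled by $(\tau,\alpha,\beta)$ with $\alpha+\beta\le\nu$, and its columns by $\mathbf q=(a,b)\in\bigcup_\tau\Lambda_\tau$. Up to constant factors, it maps Fourier coefficients to derivatives. Its determinant is an entire function of the $\mathbf R_\tau$, so we only need one complex choice for which it is nonzero.

Let $g$ be the piecewise linear function that equals $a^2$ at the multiples of $n$. The convex function $g(a)+g(b)+g(a+b)$ coincides on each triangle $\tau$ with an affine function $L_\tau$. In the interior of $\tau$ one has $L_\tau>L_{\tau'}$ for all $\tau'\ne\tau$.

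Set $i\mathbf R_\tau=\lambda\nabla L_\tau$ and expand the determinant along its $T$ blocks of rows. Each term corresponds to a partition of the columns into sets $\Lambda'_\tau$ of equal size. Up to a common factor, it depends on $\lambda$ as

$$
\exp\Big[\lambda\sum_\tau\sum_{\mathbf q\in\Lambda'_\tau}L_\tau(\mathbf q)\Big].
$$

The exponent is largest only when $\Lambda'_\tau=\Lambda_\tau$ for all $\tau$. The coefficient of this term is the product of the determinants of $(a^\alpha b^\beta)$ on the triangular arrays, which are nonzero. The full determinant is therefore nonzero for large $\lambda$, and hence for almost all real $\mathbf R_\tau$. Taking the real part of the interpolating function proves the claim.

Dilating the triangles by $s$ gives the same statement for $d_3$, with the order $\nu'=sn-3$. We choose points $\mathbf R_\tau$ that work for both.

*The local pattern.* Following Khovanskii (1979), we use products of linear factors:

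$$
F_1=\prod_{j=0}^{\nu-1}(u_1-j),\qquad F_2=\prod_{j=0}^{\nu-1}(u_2-j),\qquad F_3=\prod_{j=j_0}^{j_0+\nu'-1}\big(j+\tfrac12-u_1-u_2\big),
$$

with $j_0=\nu-\lfloor\nu'/2\rfloor$. The common zeros of $F_1$ and $F_2$ form a $\nu\times\nu$ grid, on which their Jacobian has the sign $(-1)^{u_1+u_2}$.

The sign of $F_3$ alternates in the same way in the band $j_0\le u_1+u_2\le j_0+\nu'$. This band contains $n^2s(4-s)/4+O(n)$ grid points, which all contribute to Eq. (7) with the same sign. On each side of the band $F_3$ has a constant sign. The diagonals there give an alternating sum of monotonic terms, which is $O(n)$.

*Assembling the lattice.* At each $\mathbf R_\tau$ we prescribe for $d_1,d_2$ the Taylor polynomials $\delta^\nu F_{1,2}[(\mathbf R-\mathbf R_\tau)/\delta]$, where $\mathbf R=(X,Y)$. For $d_3$ we prescribe $\delta^{\nu'}F_3[(\mathbf R-\mathbf R_\tau)/\delta]$. These data remain bounded as $\delta\to0$, and so do the Fourier coefficients. Consequently

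$$
\delta^{-\nu}d_{1,2}(\mathbf R_\tau+\delta\mathbf u)\to F_{1,2}(\mathbf u),\qquad\delta^{-\nu'}d_3(\mathbf R_\tau+\delta\mathbf u)\to F_3(\mathbf u),
$$

together with first derivatives, on bounded sets. For small $\delta$ each cluster contains $\nu^2$ simple vortices with the signs found above.

By Sard's theorem we can add small constants to the $d_i$ so that all vortices are simple and $d_3\neq0$ at each of them. The coupling then has a gap. By Bernshtein's bound, at most $2S_K-T\nu^2$ vortices lie outside the clusters. Even if they all have the unfavorable sign,

$$
2|C|\ge T\Big[\frac{s(4-s)}4n^2-O(n)\Big]-(2S_K-T\nu^2).
$$

Letting $\rho\to\infty$ and then $n\to\infty$ completes the proof of Eq. (2).

In tight-binding terms, the largest Chern number of a two-band model on $\mathbb Z^2$ with hopping range $\rho$, with no symmetry imposed, is $[3\pi/4+o(1)]\rho^2$.

### D. A configuration with few plane waves

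The preceding lattices have large cells, but part of the gain is available with simple means. Take three vectors $\mathbf K_j$ of length $K$ at $120^\circ$ from each other, and set $\varphi_j=(\mathbf K_{j+1}-\mathbf K_j)\cdot\mathbf r/2$. We choose

$$
\kappa=\kappa_0\sum_{j=1}^3e^{i(\mathbf K_j\cdot\mathbf r+2\pi j/3)},\qquad\Delta=\Delta_0\Big(\sum_{j=1}^3\sin\varphi_j-\frac{\sqrt3}4\Big). \tag{8}
$$

The detuning has wave number $\sqrt3K/2$ and a cell of area $32\pi^2/(3\sqrt3K^2)$.

The Rabi frequency vanishes where its three terms form an equilateral triangle. One orientation of the triangle gives four vortices per cell, at $(\varphi_j)=(0,0,0)$ and at the permutations of $(\pi,\pi,0)$. There $\Delta/\Delta_0=-\sqrt3/4$. The other orientation gives four vortices of opposite circulation, obtained by subtracting $2\pi/3$ from each $\varphi_j$. There $\Delta/\Delta_0$ equals $-7\sqrt3/4$ once and $+\sqrt3/4$ three times.

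Equation (7) gives $(4+3-1)/2=3$ quanta per cell, so that

$$
|\bar B|=\frac{9\sqrt3}{16\pi}\,\hbar K^2\approx0.310\,\hbar K^2.
$$

This is $9/8$ of the field of the triangular flux lattice, and 83% of the limit.

## II. The limit for multi-level atoms

For $N>2$ there is no longer a single Rabi frequency whose vortices determine the flux. We replace them by the degeneracy points of a real antisymmetric matrix in three dimensions. Their number grows as $N^3$, but we will find enough sum rules to cancel this leading order exactly.

Let $P=-P$ be the convex hull of the exponents of $U$, and let $S\le S_K$ be its area. We will prove

$$
|C|\le\frac{(N-1)(2N-1)}4\,S, \tag{9}
$$

which gives Eq. (1) through Eq. (3). If $S=0$, the matrix $U$ depends on one coordinate only and $C=0$. We therefore assume $S>0$, and we set $m=N-1\ge1$.

### A. Reduction to a real antisymmetric matrix

For a real antisymmetric matrix $\Gamma(X,Y)$ of constant rank, let $c(\Gamma)$ be the Chern number of the negative eigenspace of $i\Gamma$. Any subbundle of maximal dimension on which $i\Gamma$ is negative definite projects isomorphically onto this eigenspace. Hence $c$ is invariant under position-dependent changes of basis, and additive under direct sums.

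Consider first the $2N\times2N$ matrix

$$
\tilde\Gamma=\begin{pmatrix}\operatorname{Im}U&\operatorname{Re}U\\-\operatorname{Re}U&\operatorname{Im}U\end{pmatrix}.
$$

The matrix $i\tilde\Gamma$ acts as $U$ on the vectors $(\xi,-i\xi)$ and as $-\bar U$ on the vectors $(\xi,i\xi)$. The positive eigenspace of $U$ has Chern number $-C$, and complex conjugation reverses this sign. Thus $\tilde\Gamma$ is invertible and $c(\tilde\Gamma)=2C$.

Deleting the last row and column gives a matrix $\Gamma$ of size $2m+1$, whose kernel is one-dimensional everywhere. The kernel is spanned by the vector $p$ with components

$$
p_i=(-1)^{i+1}\operatorname{Pf}\Gamma_{(i)},
$$

where $\Gamma_{(i)}$ is $\Gamma$ without row and column $i$. In general $p$ vanishes exactly when the corank is at least 3.

Let $e$ be the deleted basis vector. Since $\tilde\Gamma$ is invertible, $\tilde\Gamma(p,e)$ never vanishes. The plane spanned by $p$ and $e$ therefore splits off. It has zero Chern number, because one of the vectors $p\pm ie$ is negative everywhere. Its $\tilde\Gamma$-orthogonal complement is a complement of $p$ in the space on which $\Gamma$ acts. We conclude that

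$$
c(\Gamma)=2C. \tag{10}
$$

From now on we only use that the entries of $\Gamma$ are real, with exponents in $P$, and that its corank is 1.

### B. Flux as a sum over degeneracy points

Let $\Gamma'$ be the block obtained by deleting the first three rows and columns of $\Gamma$, and let $p_0=\operatorname{Pf}\Gamma'$, with $p_0=1$ if $m=1$. We need the following property of complex antisymmetric matrices. *Outside a cone of codimension at least 4, at every common zero of $p_1,p_2,p_3$ their differentials are independent, and $p=0$ if and only if $p_0\ne0$.* We check it according to the corank of $\Gamma'$.

(i) If $\Gamma'$ is invertible, eliminating it leaves the $3\times3$ Schur complement

$$
\Gamma^{\rm eff}_{ij}=\sum_{k=1}^3\epsilon_{ijk}\,p_k/p_0. \tag{11}
$$

Its entries can be varied independently through $\Gamma_{12},\Gamma_{13},\Gamma_{23}$. They vanish exactly when the corank of $\Gamma$ is 3.

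(ii) If $\Gamma'$ has corank 2, eliminating an invertible principal block of size $2m-4$ reduces the problem locally to $m=2$. For $i,j\le3$, write $\Gamma_{ij}=\sum_k\epsilon_{ijk}b_k$, $\Gamma_{i4}=u_i$ and $\Gamma_{i5}=v_i$. Then

$$
(p_1,p_2,p_3)=p_0\mathbf b-\mathbf u\times\mathbf v,\qquad p_4=-\mathbf b\cdot\mathbf v,\qquad p_5=\mathbf b\cdot\mathbf u.
$$

At a zero with $p_0=0$, the vectors $\mathbf u$ and $\mathbf v$ are parallel. Unless both vanish, they span a line $\mathbb C\mathbf e$, and the image of the differential is $\mathbb C\mathbf b+\mathbf e^\perp$. If $\mathbf b\cdot\mathbf e\neq0$, the differential has rank 3 and $p\ne0$, as required. The excluded cases have codimension at least 4.

(iii) The matrices for which $\Gamma'$ has corank at least 4 have codimension 6.

We now enlarge the cell by an odd factor $n$ in each direction. This replaces $P$ by $nP$ and $C$ by $n^2C$. We also introduce a third coordinate $t$ and the family

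$$
\Gamma(X,Y)+t\,\Gamma_\infty,
$$

where $\Gamma_\infty$ is a constant real antisymmetric matrix. The exponents of $(z,w,t)$ lie in the pyramid $Q$ with base $nP$ and apex $(0,0,1)$. We take all the coefficients generic.

At any given point, the family and each of its truncations to a face of $Q$ can take any antisymmetric value as the coefficients vary. Up to an overall factor, a truncation to a proper face depends on at most two variables. It therefore generically avoids the cone $p_1=p_2=p_3=0$, which has codimension 3. Similarly, by Bertini's theorem, the full family avoids the exceptional cone and crosses the remaining zeros transversally.

Thus $p_1,p_2,p_3$ have Newton polytope $mQ$ and satisfy the hypotheses of Eq. (4). Their zeros with $p_0\ne0$ are exactly the points where $p=0$. We call this set $Z$, and equip it with the involution $(z,w,t)^*=(1/\bar z,1/\bar w,\bar t)$.

Near a real point of $Z$, Eq. (11) shows that $i\Gamma^{\rm eff}$ is the Hamiltonian of a spin 1 in the field $(p_1,p_2,p_3)/p_0$. The point is therefore a Berry monopole. Up to a sign common to all points, its charge is

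$$
2\operatorname{sgn}(p_0J),\qquad J=\frac{\partial(p_1,p_2,p_3)}{\partial(X,Y,t)}.
$$

The Chern number of a slice at fixed $t$ vanishes for $t\to\pm\infty$, where the rescaled matrix becomes constant. At $t=0$ it equals $2n^2C$ by Eq. (10). Counting the monopoles on each side of $t=0$ and averaging the two results, we obtain

$$
2n^2|C|=\Big|\sum_{\zeta\in Z\ \text{real}}\operatorname{sgn}\omega(\zeta)\Big|,\qquad\omega=\frac{t\,p_0}{J}. \tag{12}
$$

This is the multi-level counterpart of Eq. (7).

### C. Sum rules

Let $R_d$ be the space spanned by the monomials $z^aw^bt^j$ with $0\le jn\le d$ and $(a,b)\in(d-jn)P$. We have $R_dR_{d'}\subset R_{d+d'}$. The variable $t$ and the entries of the family belong to $R_n$, so that $p_0\in R_{(m-1)n}$ and $p_i\in R_{mn}$ for $i\ge1$.

Set $d_0=[(2m-1)n-1]/2$. For $f\in R_{d_0}$, the product $t\,p_0ff^*$ belongs to $R_{(3m-1)n-1}$. Hence $h=t^2p_0ff^*$ has its exponents in the interior of $3mQ$.

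We apply Eq. (4) to $p_1,p_2,p_3$ with this numerator. The denominator is $-tJ$, and the zeros outside $Z$ drop out because $p_0$ vanishes there. Therefore

$$
\sum_{\zeta\in Z}\omega(\zeta)f(\zeta)f^*(\zeta)=0\qquad\text{for all }f\in R_{d_0}. \tag{13}
$$

### D. Counting the points and the sum rules

To use Eq. (6) we must count the points of $Z$ and show that no nonzero $f\in R_{d_0}$ vanishes on $Z$. Both facts follow from two results of commutative algebra.

First, the graded ring $R=\bigoplus_dR_d$ is the semigroup ring of the lattice points of a rational cone of dimension 4. Such a ring is Cohen–Macaulay (Hochster, 1972).

Second, suppose that the Pfaffians $p_1,\dots,p_{2m+1}$ of an antisymmetric matrix over a Cohen–Macaulay ring generate a proper ideal $I$ of codimension at least 3. Then the codimension is 3, the quotient $R/I$ is Cohen–Macaulay, and the sequence

$$
0\to R\xrightarrow{\ p\ }R^{2m+1}\xrightarrow{\ \Gamma+t\Gamma_\infty\ }R^{2m+1}\xrightarrow{\ p^{\mathsf T}\ }R\to R/I\to0 \tag{14}
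$$

is exact (Buchsbaum and Eisenbud, 1977).

The projective variety of $R$ consists of the torus of coordinates $(z,w,t)$ and of one smaller torus for each proper face of $Q$. On the latter, the $p_i$ reduce to their truncations. By Sec. II.B the zero set of $I$ in this variety is the finite set $Z$, so the codimension hypothesis holds.

Being Cohen–Macaulay, $R/I$ has no embedded components. Since the zeros are simple, $I$ is the full ideal of $Z$. Thus $(R/I)_d$ is the space of functions induced on $Z$ by $R_d$.

The generators of $I$ have degree $mn>d_0$, so the restriction of $R_{d_0}$ to $Z$ is injective. The dimension of the space in Eq. (13) is then

$$
v=Sn^2\sum_{j=0}^{m-1}\big(m-j-\tfrac12\big)^2+O(n)=\frac{m(4m^2-1)}{12}\,Sn^2+O(n). \tag{15}
$$

For large $l$, the space $R_{ln}$ induces all functions on $Z$. Its dimension $H(l)$ is the number of lattice points in $lQ$. By Ehrhart's theorem, this is a cubic polynomial with leading coefficient $\operatorname{vol}Q=Sn^2/3$. Taking dimensions in Eq. (14) gives

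$$
|Z|=H(l)-(2m+1)\big[H(l-m)-H(l-m-1)\big]-H(l-2m-1).
$$

This combination annihilates quadratic polynomials and maps $l^3$ to $m(m+1)(2m+1)$. Hence

$$
|Z|=\frac{m(m+1)(2m+1)}3\,Sn^2. \tag{16}
$$

We insert Eqs. (12), (15) and (16) in Eq. (6). The terms cubic in $m$ cancel, and

$$
2n^2|C|\le|Z|-2v=\frac{m(2m+1)}2\,Sn^2+O(n).
$$

The limit $n\to\infty$ proves Eq. (9), and therefore Eq. (1).

## III. Fields that grow as the square of the number of levels

We now show that the quadratic growth in Eq. (1) is attained. We first draw two lower bounds from known models. We then present a scheme in which a single dressed state carries the flux and the gap is under control.

### A. Large spins and Harper matrices

Take $U\propto\mathbf d\cdot\hat{\mathbf F}$, where $\hat{\mathbf F}$ is a spin $F=(N-1)/2$ and $\mathbf d$ is one of the fields of Sec. I.C with $s=1$. A dressed state with projection $-m_F$ along $\mathbf d$ carries $2m_F$ times the two-level flux. The states of negative energy together carry $\lfloor N^2/4\rfloor$ times this flux. Therefore

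$$
\frac38\Big\lfloor\frac{N^2}4\Big\rfloor\le\frac{\sup|\bar B|}{\hbar K^2}\le\frac{(N-1)(2N-1)}8. \tag{17}
$$

The two sides agree for $N=2$, and their ratio is below $8/3$ for all $N$.

For a single dressed state, a quadratic law is implicit in the work of Thouless *et al.* (1982). Let $N$ be odd and take $U\propto e^{iKx}\hat T_1+e^{iKy}\hat T_2+\text{H.c.}$, where $\hat T_1$ is the cyclic shift and $\hat T_2=\mathrm{diag}(e^{4\pi ij/N})$. This is Harper's matrix at flux $2/N$, whose gaps are all open (van Mouche, 1989). Its lowest state has $\sigma$ flux quanta per area $4\pi^2/NK^2$, where $2\sigma\equiv\pm1\pmod N$ and $|\sigma|<N/2$. Hence $|\bar B|=N(N-1)\hbar K^2/4\pi$, which is within a factor $\pi$ of Eq. (1). This argument gives no estimate of the gap.

### B. A scheme with two Raman loops

A chain of $\ell$ transitions transfers the momentum $\ell\hbar K$, a property used to build subwavelength lattices (Anderson *et al.*, 2020). We attach two such chains to a pseudospin $1/2$, forming a network with two loops as in Avron *et al.* (1988).

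Let $N=2\ell$ with $\ell\ge2$. Each chain $\alpha=x,y$ has $\ell-1$ states of its own, $|\alpha,1\rangle,\dots,|\alpha,\ell-1\rangle$. Its end points are orthogonal states of the pseudospin:

$$
|x,0\rangle=\tfrac1{\sqrt2}\begin{pmatrix}1\\i\end{pmatrix},\quad|x,\ell\rangle=\tfrac1{\sqrt2}\begin{pmatrix}1\\-i\end{pmatrix},\quad|y,0\rangle=\tfrac1{\sqrt2}\begin{pmatrix}1\\-1\end{pmatrix},\quad|y,\ell\rangle=\tfrac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.
$$

With $U_0>0$ and $\hat\sigma_z$ acting on the pseudospin only, the coupling is

$$
U=-U_0\Big[\sum_{\alpha=x,y}\sum_{j=1}^{\ell}\big(e^{iK\alpha}|\alpha,j\rangle\langle\alpha,j-1|+\text{H.c.}\big)+\sin\frac{\pi}{2\ell}\,\hat\sigma_z\Big]. \tag{18}
$$

Consider $(U-E)/U_0$ at the energy $E=-2U_0\cos\theta$, with $2\pi/5\le\ell\theta\le3\pi/5$. Its restriction to the inner states of a chain is positive definite, because $\theta<\pi/\ell$. The inverse of this restriction has diagonal corner elements $\sin[(\ell-1)\theta]/\sin\ell\theta$ and end-to-end element $e^{i(\ell-2)K\alpha}\sin\theta/\sin\ell\theta$.

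Eliminating both chains exactly leaves the Schur complement

$$
\frac{\sin\theta}{\sin\ell\theta}\,\big(2\cos\ell\theta-\mathbf h\cdot\hat{\boldsymbol\sigma}\big), \tag{19}
$$

where

$$
\mathbf h=(\sin\ell Kx,\ \sin\ell Ky,\ \mu+\cos\ell Kx+\cos\ell Ky),\qquad\mu=\sin\ell\theta\,\frac{\sin(\pi/2\ell)}{\sin\theta}.
$$

This is the model of Qi *et al.* (2006), with its period divided by $\ell$.

The ratio $\sin(\pi/2\ell)/\sin\theta$ lies between $1$ and $\pi/(2\ell\theta)$, so that $3/4\le\mu\le5/4$. The quantity $|\mathbf h|^2$ is affine in each of the two cosines, and its minimum is therefore $\min[\mu^2,(2-\mu)^2]$. It follows that $|\mathbf h|\ge3/4>|2\cos\ell\theta|$.

The matrix (19) thus has one negative and one positive eigenvalue everywhere. Exactly one dressed state lies below $E$, and the whole range of $E$ considered is a gap, of width

$$
E_{\rm g}\ge4U_0\sin\frac\pi{2\ell}\,\sin\frac{\pi}{10\ell}\ge\frac{7U_0}{N^2}. \tag{20}
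$$

The elimination is a change of basis for the Hermitian form $U-E$. As in Sec. II.A, it preserves the Chern number of the negative eigenspace. Equation (7) applied to $\mathbf h$ gives one flux quantum per area $(2\pi/\ell K)^2$. The lowest dressed state therefore feels

$$
|\bar B|=\frac{N^2}{8\pi}\,\hbar K^2. \tag{21}
$$

This is $N/(2\sqrt3)$ times the field $\sqrt3N\hbar K^2/4\pi$ of the $N$-state lattice of Cooper and Moessner (2012), and it requires only two directions of momentum transfer.

### C. Size of the gap

The factor $N^{-2}$ in Eq. (20) cannot be avoided, as follows from the sum-rule argument of Onishi and Fu (2024) and Prudêncio *et al.* (2026). For the lowest dressed state $|\chi_1\rangle$, second-order perturbation theory gives

$$
\frac{E_{\rm g}|B|}\hbar\le\sum_{j>1}(E_j-E_1)\,|\langle\chi_j|\nabla\chi_1\rangle|^2=\tfrac12\big(\langle\chi_1|\nabla^2U|\chi_1\rangle-\nabla^2E_1\big).
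$$

The last term averages to zero. Bernstein's inequality for band-limited functions gives $\|\nabla^2U\|\le2K^2\|U\|$, where the norms are suprema over the plane. Hence $E_{\rm g}|\bar B|\le\hbar K^2\|U\|$.

Any lowest dressed state with the field (21) thus has $E_{\rm g}\le8\pi\|U\|/N^2$. The coupling (18) has $\|U\|\le5U_0$, so that $E_{\rm g}\ge1.4\,\|U\|/N^2$. Its gap is optimal up to a factor independent of $N$.

## IV. Outlook

We have shown that the momentum transfer and the number of internal states alone limit the average artificial magnetic field. The limit is exactly $3\hbar K^2/8$ for two levels, and it grows as $N^2$ in general. Read in momentum space, Eq. (9) bounds the Hall conductance of any $N$-band insulator with finite-range hopping, independently of the size of its gap.

We have not determined the best constant for $N\ge3$, which lies between the two sides of Eq. (17). The near-optimal lattices of Sec. I.C come with no lower bound on their gap, so they establish the value of the limit but do not constitute an experimental proposal. Our hypotheses also exclude time-dependent couplings, and dark-state lattices whose dressed states become degenerate at isolated points.

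Finally, we have considered only the mean field. It remains to be seen whether the couplings (8) and (18) can be combined with the scalar potentials of Sommer and Cooper (2025) to give flat bands at these higher flux densities.
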